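\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ham}{\mathsf{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dil}{\mathrm{Dil}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}

\title[Expansions with correlated Gaussians]{Convergence rates for expansions with explicitly correlated Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A25, 41A30, 35J10, 81V55}
\keywords{Correlated Gaussians, Coulomb systems, anisotropic scaling, helium}

\begin{document}
\begin{abstract}
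We expand the bound states of atoms and molecules with $N$ electrons into anisotropic dilates and translates of one Gaussian, and show that $n$ explicitly correlated Gaussians reach an $H^1$-error of order $\exp(-cn^{1/(4N)})$. For the helium ground state and unshifted Gaussians we determine the exponent: the best error lies between $\exp(-Cn^{1/4})$ and $\exp(-c(n/\log n)^{1/4})$, up to constant factors.
\end{abstract}
\maketitle

\section{Introduction}

Many of the most accurate computations on small atoms and molecules use the \emph{explicitly correlated Gaussians} of Boys and Singer \cite{boys,singer},
\begin{align}\label{eq_ecg}
g(x)=\exp\Big(-\sum_{i,k=1}^N Q_{ik}\,(x_i-s_i)\cdot(x_k-s_k)\Big),\qquad x=(x_1,\dots,x_N)\in(\R^3)^N.
\end{align}
Here $Q$ is a positive definite $N\times N$ matrix and $s_i\in\R^3$. We call $g$ \emph{unshifted} if all $s_i=0$. The matrix elements of a Coulomb Hamiltonian between such functions have closed forms. See \cite{mitroy} for a survey.

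Gaussians have neither the cusps nor the tails of true wavefunctions, so one has to ask how fast these expansions converge. For hydrogen, Kutzelnigg \cite{kutz} and Braess \cite{braess} obtained the rate $e^{-c\sqrt n}$ with $n$ terms. To our knowledge, it has remained open whether a rate $e^{-cn^\gamma}$ holds for any system with two or more interacting electrons, and what $\gamma$ should be. We prove such a rate for all atoms and molecules, and we find the exponent for helium.

Let $d=3N$. We consider operators on $L^2(\R^d)$ of the form
\begin{align}\label{eq_ham}
\Ham=-\Delta+\sum_{p\in\cP}\frac{Z_p}{|\ell_p(x)|},\qquad \ell_p(x)=w_p\cdot x-R_p,\qquad w_p\cdot x:=\sum_{i=1}^Nw_{p,i}\,x_i,
\end{align}
where $\cP$ is finite, $Z_p\in\R$, $R_p\in\R^3$, and the nonzero vectors $w_p$ span $\R^N$. For a \emph{molecule} with clamped nuclei, the $\ell_p$ are the differences $x_i-x_k$ and $x_i-R$, with $R$ the position of a nucleus. Systems with moving nuclei also take the form \eqref{eq_ham}, after one removes the center of mass and changes variables linearly.

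A \emph{bound state} is a function $\psi\in H^2(\R^d)$ such that
\begin{align}\label{eq_state}
\Ham\psi=E\psi,\qquad\norm\psi_2=1,\qquad e^{\kappa|x|}(|\psi|+|\nabla\psi|)\in L^2\ \text{ for some }\kappa>0.
\end{align}
The decay is automatic if $E$ lies below the essential spectrum of $\Ham$, or of its restriction to the antisymmetry class of $\psi$; see \cite{ct} and \cite[Chapter 5]{ys}.

Call $B\subseteq\cP$ a \emph{basis} if $(w_q)_{q\in B}$ is a basis of $\R^N$. For $j\in\Z^B$ we define an anisotropic dilation and the associated packets by
\begin{align*}
A_{B,j}x:=\big(2^{-j_q}\ell_q(x)\big)_{q\in B}\in\R^d,\qquad\varphi_{B,j,\lambda}(x):=e^{-\pi a|A_{B,j}x-\lambda|^2}.
\end{align*}
Each packet has the form \eqref{eq_ecg}. The accuracy is governed by an integer $M$. We fix a large integer $b$ and put
\[
a:=bM,\qquad\Lambda:=a^{-1}\Z^d,\qquad I_M:=\Z\cap[-M,\log_2M].
\]
Our system of Gaussians is
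\begin{align}\label{eq_system}
\cG_M:=\big\{\varphi_{B,j,\lambda}:\ B\text{ a basis},\ j\in I_M^B,\ \lambda\in\Lambda,\ |\lambda|\le2\sqrt N\big\}.
\end{align}
It has $O(M^{4N})$ elements.

Theorem~\ref{th_main} states that the $H^1$-distance from a bound state to the span of $\cG_M$ is $O(e^{-cM})$. In terms of the number $n$ of Gaussians, the error is
\[
O\big(\exp(-c\,n^{1/(4N)})\big).
\]
No nonlinear optimization is involved. The same rate holds if the shifts $\lambda$ are replaced by polynomial prefactors. It follows that the discrete energy levels of a fixed molecule with rational data can be computed to $m$ digits in time polynomial in $m$ (Theorem~\ref{th_energy}).

We then turn to helium and the unshifted Gaussians that are customary for it. Let $E_n$ be the lowest variational energy attainable with $n$ of them, all parameters being optimized. Theorem~\ref{th_helium} gives
\[
\exp(-Cn^{1/4})\lesssim E_n-E\lesssim\exp\big(-c(n/\log n)^{1/4}\big).
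\]
Thus the rate for hydrogen does not persist, and the exponent for helium is $1/4$. We do not decide whether the logarithm is needed, and we do not claim that $1/(4N)$ is optimal in general.

The method comes from the work of de Hoop, Gr\"ochenig and Romero on Gaussian wavepackets \cite{dgr}. They translate anisotropic dilates of a Gaussian window along a lattice and count the overlaps between the dilates. Poisson's formula then splits the expansion into a Fourier multiplier and aliasing terms of Gaussian size, so that inverting the multiplier alone gives an accurate reconstruction. We replace their parabolic dilations by dilations adapted to nested clusters of particles. We also let the lattice depend on the accuracy, and we invert the multiplier by a differential operator, which leaves only finitely many coefficients.

\subsection{Related work}
The closest result is due to Scholz and Yserentant \cite{sy}. They show that an electronic wavefunction needs essentially no more anisotropic Gauss--Hermite terms than its convolution with a narrow Gaussian, up to a small residual error, and that algebraic rates of arbitrary order can be reached. Hermite and even-tempered Gaussian approximation of one-electron functions is analyzed in \cite{bcs}, and adaptive Gaussian trial functions for elliptic problems in \cite{fz}. Approximation by Gaussians through Poisson's formula and deconvolution also appears in \cite{ms,hr}.

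Our decomposition resembles the geometric meshes of $hp$ finite elements, which rest on weighted analytic estimates; see \cite{cdn} for polyhedra and \cite{mm} for isolated singularities of a potential. Selecting coordinates by a minimal spanning tree is familiar from Hepp's sectors \cite{hepp}. Differentiation parallel to the Coulomb singularities was used by Fournais, M.~and T.~Hoffmann-Ostenhof and S{\o}rensen \cite{fhhs04}, and Lemma~\ref{lemma_tan} is a version of their estimate with explicit dependence on the scale. Lemma~\ref{lemma_partial} is a quantitative counterpart of their description of two-particle collisions \cite{fhhs09}, uniform up to the triple collision. The lower bound uses the classical fact that an exponential sum has a Hankel operator of finite rank.

\subsection{Organization}
Section~2 cuts a bound state into few pieces, each regular after a dilation. Section~3 expands the pieces into Gaussians and draws the consequences for energies and for atoms. Section~4 contains the two bounds for helium.

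\medskip
\textbf{Notation:} We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$. For an invertible affine map $A$ we let $\dil_Af:=|\det A|^{1/2}f\circ A$, where $\det A$ refers to the linear part. The positive constants $c,C$ and those implicit in $\lesssim$ and $\approx$ may depend on $\Ham$, $\psi$ and other fixed parameters. They never depend on $M$, $n$, the scales, or the order of a derivative.

\section{Estimates near the collision set}

For $j\in\Z^{\cP}$ let
\[
U_j:=\{x\in\R^d:\ 2^{j_p-1}\le|\ell_p(x)|\le2^{j_p+1}\text{ for all }p\in\cP\},
\]
and let $\cJ_M:=\{j\in I_M^{\cP}:U_j\ne\emptyset\}$. For each $j$ choose a basis $B=B(j)$ that minimizes $\sum_{q\in B}j_q$, and write $A_j$ for the dilation given by $B$ and $(j_q)_{q\in B}$. We first show that only boundedly many sets $U_j$ share a dilation.

\begin{lemma}\label{lemma_count}
Let $j\in\cJ_M$, $B=B(j)$, and write $w_p=\sum_{q\in B}t_{pq}w_q$.
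\begin{itemize}
\item[(a)] If $t_{pq}\ne0$, then $j_q\le j_p$.
\item[(b)] $B$ and $(j_q)_{q\in B}$ determine $j$ up to a bounded number of choices. In particular, $\#\cJ_M\lesssim M^N$.
\end{itemize}
\end{lemma}
\begin{proof}
If $t_{pq}\ne0$, replacing $q$ by $p$ gives a basis, so (a) follows from minimality.

We have $\ell_p=\sum_qt_{pq}\ell_q+s_p$ with a vector $s_p\in\R^3$ that depends only on $p$ and $B$. Let $r_p:=\max\{2^{j_q}:t_{pq}\ne0\}$. Evaluating at a point of $U_j$ gives $2^{j_p}\lesssim r_p+|s_p|$ and $|s_p|\lesssim2^{j_p}+r_p$. Since $r_p\le2^{j_p}$ by (a), we get $2^{j_p}\approx r_p+|s_p|$. This proves (b).
\end{proof}

Next we estimate derivatives in one direction, on a set that may meet all the singularities parallel to that direction.

\begin{lemma}\label{lemma_tan}
Fix $v\in\R^d\setminus\{0\}$ and let
\[
\Omega(r):=\{x:\ |\ell_p(x)|>r\text{ for all $p$ with }w_p\cdot v\ne0\}.
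\]
There is $C$ such that, for all $r>0$ and $m\ge0$,
\[
\norm{\partial_v^m\psi}_{L^2(\Omega(r))}\le\big(C(1+m/r)\big)^m.
\]
\end{lemma}
\begin{proof}
Split the potential as $V'+V''$, where $V'$ collects the terms with $w_p\cdot v=0$. Then $V'$ is invariant under translations along $v$. By analyticity and homogeneity of $|y|^{-1}$,
\begin{align}\label{eq_V}
|\partial_v^iV''|\le C_0^{i+1}\,i!\,r^{-i-1}\quad\text{on }\Omega(r/2),\qquad(i\ge0).
\end{align}

Let $u\in H^1(\Omega(\rho))$ solve $(-\Delta+V'-E)u=F\in L^2(\Omega(\rho))$. Let $0\le\zeta\le1$ be a Lipschitz function that vanishes outside $\Omega=\Omega(\rho')$, where $\rho'>\rho$. Testing with $\zeta^2u$ gives
\[
\norm{\nabla(\zeta u)}_2^2+\ip{(V'-E)\zeta u}{\zeta u}=\norm{u\nabla\zeta}_2^2+\operatorname{Re}\ip{\zeta F}{\zeta u}.
\]
Hardy's inequality $\norm{f/|\ell_p|}_2\lesssim\norm{\nabla f}_2$ bounds the modulus of the second term by $\frac12\norm{\nabla(\zeta u)}_2^2+C\norm{\zeta u}_2^2$. Hence, if $\mu\ge1$ and $|\nabla\zeta|\lesssim\mu$,
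\begin{align}\label{eq_cacc}
\norm{\nabla(\zeta u)}_2\lesssim\mu\norm u_{L^2(\Omega)}+\mu^{-1}\norm F_{L^2(\Omega)}.
\end{align}

The functions $u_k:=\partial_v^k\psi$ belong to $H^1(\Omega(\rho))$ for every $\rho>0$ and satisfy there
\begin{align}\label{eq_uk}
(-\Delta+V'-E)u_k=-\sum_{i=0}^k\binom ki(\partial_v^iV'')\,u_{k-i}.
\end{align}
Indeed, suppose this holds up to order $k$. Then the right side of \eqref{eq_uk} is in $H^1(\Omega(\rho))$. By \eqref{eq_cacc}, the difference quotients of $u_k$ along $v$ are bounded in $H^1(\Omega(2\rho))$, and passing to the limit gives the claim for $k+1$.

Now fix $m\ge1$ and $r$. Put $\mu:=1+m/r$, $\Omega_k:=\Omega(\frac r2+\frac{kr}{2m})$ and $X_k:=\norm{u_k}_{L^2(\Omega_k)}$. For $k<m$ choose $\zeta$ equal to $1$ on $\Omega_{k+1}$ and to $0$ outside $\Omega_k$, with $|\nabla\zeta|\lesssim m/r$. Since $\binom ki i!\le m^i$, the relations \eqref{eq_V}, \eqref{eq_cacc} and \eqref{eq_uk} yield
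\[
X_{k+1}\le C_1\Big(\mu X_k+\sum_{i=0}^kC_0^{i+1}\mu^iX_{k-i}\Big).
\]
As $X_0\le1$, induction gives $X_k\le(C\mu)^k$ with $C=\max\{2C_0,\,C_1(1+2C_0)\}$. The case $k=m$ is the assertion.
\end{proof}

We say that a function $f$ on $\R^d$ is \emph{$(K,M)$-regular} if
\begin{align}\label{eq_regular}
\supp f\subseteq\{|x|\le K\},\qquad\norm{\,|\xi|^m\hat f\,}_2\le(KM)^m\quad(0\le m\le3M).
\end{align}

To localize $\psi$ we use cut-offs of Ehrenpreis type, cf.\ \cite[Section 1.4]{ho}. Convolve the characteristic function of $\{|y|\le3/2\}\subseteq\R^3$ with $3M$ copies of a standard radial mollifier of radius $1/(6M)$. The result $\beta$ is radial, equals $1$ for $|y|\le1$, and vanishes for $|y|\ge2$. Placing each derivative on a different factor shows that
\begin{align}\label{eq_cutoff}
|\partial^\alpha\beta|\le(CM)^{|\alpha|},\qquad(|\alpha|\le3M).
\end{align}
Set $\eta(y):=\beta(y)-\beta(2y)$ and
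\[
\chi_j(x):=\prod_{p\in\cP}\eta\big(2^{-j_p}\ell_p(x)\big),\qquad\psi_j:=\chi_j\psi.
\]
Then $0\le\chi_j\le1_{U_j}$.

\begin{prop}\label{prop_pieces}
There are $K,c>0$ such that, for all $M\ge2$,
\begin{align}\label{eq_trunc}
\Big\|\psi-\sum_{j\in\cJ_M}\psi_j\Big\|_{H^1}\lesssim e^{-cM}.
\end{align}
Moreover, for $j\in\cJ_M$ we have $\psi_j=\dil_{A_j}f_j$, where $f_j$ is $(K,M)$-regular and supported in $\{|x|\le2\sqrt N\}$.
\end{prop}
\begin{proof}
\step{Step 1.} We prove \eqref{eq_trunc}. The sum $\theta(y):=\sum_{i\in I_M}\eta(2^{-i}y)$ telescopes. It takes values in $[0,1]$ and equals $1$ for $2^{-M}\le|y|\le M/2$. Its gradient is $O(M2^M)$ for $|y|\le2^{-M}$ and $O(1)$ for $|y|\ge M/2$. Also $\sum_{j\in\cJ_M}\chi_j=\prod_p\theta\circ\ell_p$.

Apply the embedding $H^2(\R^3)\subseteq L^\infty$ and Hardy's inequality in the three variables normal to $\{\ell_p=0\}$. This gives
\[
\norm\psi_{L^2(|\ell_p|\le\delta)}\lesssim\delta^{3/2},\qquad\norm{\nabla\psi}_{L^2(|\ell_p|\le\delta)}\lesssim\delta.
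\]
So the sets $\{|\ell_p|\le2^{-M}\}$ contribute $O(M2^{-M/2})$ to \eqref{eq_trunc}. The sets $\{|\ell_p|\ge M/2\}$ contribute $O(e^{-cM})$ by \eqref{eq_state}.

\step{Step 2.} We estimate $f_j$. The claim on the support and the bound $\norm{f_j}_2\le1$ are clear. Consider the $i$-th coordinate in the block $q\in B(j)$, and put $r:=2^{j_q}\le M$. The corresponding partial derivative of $f_j$ acts on $\psi_j$ as $r\partial_v$. Here $v$ is determined by $w_{q'}\cdot v=\delta_{qq'}e_i$ for $q'\in B(j)$, so it belongs to a fixed finite set.

If $w_p\cdot v=t_{pq}e_i\ne0$, then $2^{j_p}\ge r$ by Lemma~\ref{lemma_count}(a). Consequently $U_j\subseteq\Omega(r/4)$. For $m\le3M$, the bound \eqref{eq_cutoff} and Lemma~\ref{lemma_tan} therefore give
\[
|(r\partial_v)^m\chi_j|\le(CM)^m,\qquad\norm{(r\partial_v)^m\psi}_{L^2(U_j)}\le(C(r+4m))^m\le(C'M)^m.
\]
By Leibniz's rule, $\norm{\xi_k^m\hat f_j}_2\le(CM)^m$ for each coordinate $\xi_k$. Since $|\xi|^m\le d^{m/2}\sum_k|\xi_k|^m$, we obtain \eqref{eq_regular}.
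\end{proof}

\section{Gaussian expansions}

\subsection{Approximate expansions on a lattice}
The following statement adapts the approximate reconstruction of \cite[Section 3]{dgr} to regular functions.

\begin{prop}\label{prop_lattice}
Given $K$, let $b$ be sufficiently large. Let $M>d$, $a=bM$, and let $f$ be $(K,M)$-regular.
\begin{itemize}
\item[(a)] There are numbers $c_\lambda$, $\lambda\in\Lambda\cap\supp f$, with $\sum|c_\lambda|\lesssim e^{2M}$ and
\[
\Big\|f-\sum_\lambda c_\lambda e^{-\pi a|\cdot-\lambda|^2}\Big\|_{H^1}\lesssim e^{-M}.
\]
\item[(b)] There is a polynomial $P$ of degree at most $CM$ such that
\[
\norm{f-Pe^{-\pi a|\cdot|^2}}_{H^1}\lesssim e^{-M}.
\]
\end{itemize}
\end{prop}
\begin{proof}
Write $t=\pi|\xi|^2/a$ and $T(t):=\sum_{k<M}t^k/k!$, and define $u$ by $\hat u=T(t)\hat f$. This is a differential operator applied to $f$, so $\supp u\subseteq\supp f$. If $b\ge\pi K^2$, then \eqref{eq_regular} gives
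\begin{align}\label{eq_u}
\norm{\,|\xi|^m\hat u\,}_2\le(KM)^me^{\pi K^2M/b}\le(KM)^me^M,\qquad(0\le m\le M).
\end{align}
In particular $\norm u_\infty\le\norm{\hat u}_1\lesssim M^de^M$. Put $c_\lambda:=a^{-d/2}u(\lambda)$. At most $O(a^d)$ of these numbers are nonzero, so $\sum|c_\lambda|\lesssim e^{2M}$.

Let $G:=\sum c_\lambda e^{-\pi a|\cdot-\lambda|^2}$. By Poisson's formula, for almost every $\xi$,
\begin{align}\label{eq_poisson}
\hat G(\xi)=e^{-t}T(t)\hat f(\xi)+\sum_{k\in\Z^d\setminus\{0\}}e^{-t}\,\hat u(\xi-ak).
\end{align}
The multiplier in the first term satisfies $0\le1-e^{-t}T(t)\le t^M/M!$. Hence
\[
\norm{(1+|\xi|)(1-e^{-t}T(t))\hat f}_2\le(1+KM)\,(\pi eK^2/b)^M.
\]
For the aliasing terms we use $(1+|\xi|)e^{-t}\le2\sqrt a\,e^{-t/2}$. At each $\xi$, one of $|\xi|$ and $|\xi-ak|$ is at least $a|k|/2$. Using \eqref{eq_u} with $m=0$ and $m=M$, we get
\[
\norm{(1+|\xi|)e^{-t}\hat u(\cdot-ak)}_2\le2\sqrt a\,e^M\Big(e^{-\pi bM|k|^2/8}+\Big(\frac{2K}{b|k|}\Big)^M\Big).
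\]
Since $M>d$, this is summable over $k\ne0$. For large $b$ both errors are $O(e^{-M})$, which proves (a).

For (b), write $e^{-\pi a|x-\lambda|^2}=e^{-\pi a|\lambda|^2}e^{-\pi a|x|^2}e^{s}$ with $s=2\pi a\,x\cdot\lambda$. Replace $e^s$ by its Taylor polynomial of degree $D$. The remainder and its derivative in $s$ are bounded by $2^{-D}e^{2|s|}$. Since $|\lambda|\le K$,
\[
2|s|\le8\pi aK^2+\pi a|x|^2/2.
\]
Each Gaussian is thus changed by $O(a2^{-D}e^{8\pi aK^2})$ in $H^1$. This is $O(e^{-3M})$ when $D$ is a large multiple of $M$, and (b) follows from (a).
\end{proof}

\subsection{The rate for atoms and molecules}

\begin{theorem}\label{th_main}
Let $\psi$ be a bound state of \eqref{eq_ham}, and let $b$ be sufficiently large. Then the following holds for all $M>d$.
\begin{itemize}
\item[(a)] There is a linear combination $g$ of the elements of $\cG_M$ such that $\norm{\psi-g}_{H^1}\lesssim e^{-cM}$. Its coefficients have $\ell^1$-norm $O(e^{CM})$.
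\item[(b)] The same error is attained by a function
\[
g(x)=\sum_B\sum_{j\in I_M^B}P_{B,j}(x)\exp\Big(-\pi a\sum_{q\in B}4^{-j_q}|\ell_q(x)|^2\Big),
\]
where the $P_{B,j}$ are polynomials of degree at most $CM$.
\end{itemize}
In particular, for every $n$ some linear combination $g$ of $n$ functions \eqref{eq_ecg} satisfies
\[
\norm{\psi-g}_{H^1}\lesssim\exp(-cn^{1/(4N)}).
\]
\end{theorem}
\begin{proof}
Let $f_j$ be as in Proposition~\ref{prop_pieces}, and let $G_j$ be its approximation from part (a) or (b) of Proposition~\ref{prop_lattice}. Then $g:=\sum_{j\in\cJ_M}\dil_{A_j}G_j$ has the required form. The linear part of $A_j$ has norm $O(2^M)$, and so does the operator $\dil_{A_j}$ on $H^1$. By \eqref{eq_trunc} and Lemma~\ref{lemma_count},
\begin{align}\label{eq_sum}
\norm{\psi-g}_{H^1}\lesssim e^{-cM}+M^N2^Me^{-M}\lesssim e^{-c'M}.
\end{align}
The bound on the coefficients follows from $|\det A_j|\lesssim2^{dM}$. For the last claim, take $M$ to be a small multiple of $n^{1/(4N)}$.
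\end{proof}

\begin{rem}\rm
The functions in (b) form a space of dimension $O(M^{4N})$. For a molecule with one electron, this space is spanned by Cartesian Gaussians centered at the nuclei, with exponents in geometric progression.
\end{rem}

\subsection{Energy levels}
Consider a molecule, and divide the electrons into two groups according to spin. Let $\mathcal A$ be the orthogonal projection onto the functions that are antisymmetric within each group. It is a signed average of permutations, and hence a contraction on $H^1$.

\begin{theorem}\label{th_energy}
Suppose that the lowest $k$ eigenvalues $E^{(1)}\le\dots\le E^{(k)}$ of $\Ham$ on the range of $\mathcal A$ lie below its essential spectrum. For large $b$, the $k$-th Rayleigh--Ritz value on the span of $\mathcal A\cG_M$ is $E^{(k)}+O(e^{-cM})$ as $M\to\infty$.

If the charges and nuclear positions are rational, there is an algorithm, depending on the molecule and on $k$, that computes $E^{(k)}$ with error at most $2^{1-m}$ in $m^{O(1)}$ bit operations.
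\end{theorem}
\begin{proof}
Apply Theorem~\ref{th_main}(a) to orthonormal eigenfunctions $\psi^{(1)},\dots,\psi^{(k)}$, and then apply $\mathcal A$. The resulting functions satisfy
\begin{align}\label{eq_ritz}
\ip{g_i}{g_{i'}}=\delta_{ii'}+O(e^{-cM}),\qquad\ip{\Ham g_i}{g_{i'}}=E^{(i)}\delta_{ii'}+O(e^{-cM}).
\end{align}
The min-max principle gives the first claim.

Let $M$ be a large fixed multiple of $m$. For $\mu\in\R$, let $\Theta(\mu)$ be the $k$-th smallest eigenvalue of the matrix
\[
\big(\ip{(\Ham-\mu)\mathcal A\varphi}{\mathcal A\varphi'}\big)_{\varphi,\varphi'\in\cG_M}.
\]
This function is nonincreasing, and $\Theta(E^{(k)})\ge0$ by min-max. On the other hand, test the matrix on the span of the coefficient vectors of $g_1,\dots,g_k$. These vectors have size $O(e^{CM})$, so \eqref{eq_ritz} gives $\Theta(E^{(k)}+2^{-m})\le-2^{-C_1m}$ for some integer $C_1$.

Approximate the matrix within $2^{-C_1m-2}$ in norm by a rational symmetric matrix. Count the eigenvalues of the latter below $-2^{-C_1m-1}$. This can be done exactly in polynomial time, since the size of the matrix is $O(m^{4N})$. If the count is at least $k$, then $\mu>E^{(k)}$. Otherwise $\mu<E^{(k)}+2^{-m}$. Bisection with $O(m)$ such tests locates $E^{(k)}$.

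It remains to compute the entries to $O(m)$ digits. A product of two packets is a multiple of a Gaussian density, under which each $\ell_p$ is an isotropic Gaussian vector in $\R^3$. So each entry is a sum of boundedly many products of the following factors: rationals with $O(m)$ bits and their square roots, powers of $\sqrt\pi$, and values of $e^{-t}$ and $\int_0^1e^{-ts^2}ds$. Here $t/\pi\ge0$ is rational with $O(m)$ bits. For $t\le Cm$ we sum the power series of these two functions. For larger $t$ we replace them by $0$ and $\frac12\sqrt{\pi/t}$, with error at most $e^{-t}$. All this takes polynomial time.
\end{proof}

\subsection{Unshifted Gaussians}
Let $\Sigma_n$ be the set of linear combinations of at most $n$ unshifted Gaussians. Its elements are invariant under the simultaneous action of $O(3)$ on $x_1,\dots,x_N$. Recall that the invariant polynomials are the polynomials in the products $x_i\cdot x_k$.

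\begin{theorem}\label{th_atoms}
Let $N\ge2$, let all $R_p=0$, and let $\psi$ be an $O(3)$-invariant bound state. Then
\[
\inf_{g\in\Sigma_n}\norm{\psi-g}_{H^1}\lesssim\exp(-cn^{1/(4N-3)}).
\]
\end{theorem}
\begin{proof}
Average the approximation of Theorem~\ref{th_main}(b) over $O(3)$. We obtain $O(M^N)$ terms $Pg_0$, where $g_0$ is an unshifted Gaussian and $P$ lies in the space $\mathcal I$ of invariant polynomials of degree at most $2D$, with $D\lesssim M$. An invariant function is determined by its values for $x_1\in\R e_1$ and $x_2\in\R e_1+\R e_2$. Hence $\dim\mathcal I\lesssim M^{3N-3}$.

Let $S$ range over the invariant quadratic forms. By scaling and polarization, the functions $\sum_{k\le D}S^k/k!$ span $\mathcal I$. Select forms $S_i$ that give a basis. If $P\in\mathcal I$ is homogeneous of degree $2k$ and has coordinates $c_i$, then comparing homogeneous parts shows that
\[
h^{-k}\sum_ic_ie^{hS_i}g_0\longrightarrow Pg_0\quad\text{in }H^1,\qquad(h\to0).
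\]
By linearity, $Pg_0$ lies in the closure of $\Sigma_{\dim\mathcal I}$ for every $P\in\mathcal I$. So $O(M^{4N-3})$ Gaussians give the error $O(e^{-cM})$.
\end{proof}

\begin{rem}\rm
For $N=1$ we have $\dim\mathcal I\lesssim M$, and the proof recovers the rate $e^{-c\sqrt n}$ of \cite{kutz,braess}.
\end{rem}

\section{The exponent for helium}

In this section $N=2$ and
\[
\Ham=-\Delta-\frac Z{|x_1|}-\frac Z{|x_2|}+\frac1{|x_1-x_2|},\qquad Z>1.
\]
Helium is the case $Z=2$. By Zhislin's theorem and the Perron--Frobenius argument, the bottom $E$ of the spectrum is a simple isolated eigenvalue with a positive eigenfunction $\psi$; see \cite[Chapter XIII]{rs}. In particular $\psi$ is an $O(3)$-invariant bound state. Put
\[
E_n:=\inf\{\ip{\Ham g}g:\ g\in\Sigma_n,\ \norm g_2=1\}.
\]

\begin{theorem}\label{th_helium}
For all $n\ge2$,
\[
e^{-Cn^{1/4}}\lesssim\inf_{g\in\Sigma_n}\norm{\psi-g}_2\le\inf_{g\in\Sigma_n}\norm{\psi-g}_{H^1}\lesssim e^{-c(n/\log n)^{1/4}}.
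\]
The same two bounds, with other constants, hold for $E_n-E$.
\end{theorem}

The claim on $E_n$ follows from the displayed one. Indeed,
\[
\ip{(\Ham-E)g}g=\ip{(\Ham-E)(g-\psi)}{g-\psi}\lesssim\norm{\psi-g}_{H^1}^2,
\]
and for $\norm g_2=1$ the spectral gap gives
\[
\ip{(\Ham-E)g}g\gtrsim1-|\ip\psi g|^2=\norm{\psi-\ip\psi gg}_2^2.
\]

\subsection{The upper bound}
Theorem~\ref{th_atoms} gives the exponent $1/5$. To improve it, we show that $\psi$ depends only weakly on the orientation of a very close pair of particles. Let $(y,z)$ be one of the orthogonal coordinate systems
\begin{align}\label{eq_jacobi}
(x_1,x_2),\qquad(x_2,x_1),\qquad2^{-1/2}(x_1-x_2,\,x_1+x_2).
\end{align}
Let $\Pi_k$ be the orthogonal projection onto the spherical harmonics of degree at least $k$ in $y/|y|$. It commutes with $\Delta$ and with multiplication by functions of $(|y|,z)$.

\begin{lemma}\label{lemma_partial}
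There are $\delta_0,C>0$ such that, for $0<\rho\le1$, $0<\delta\le\delta_0$ and $L\ge1$,
\[
\norm{\Pi_L\psi}_{L^2(|y|\le\delta\rho,\ |z|\ge\rho)}\le(CL\sqrt\delta)^L.
\]
\end{lemma}
\begin{proof}
The function $u(y,z):=\rho^3\psi(\rho y,\rho z)$ has norm one and solves
\[
-\Delta u+\gamma|y|^{-1}u+Wu=0.
\]
Here $|\gamma|\lesssim1$, and $W$ is $\rho$ times the other two Coulomb terms, minus $\rho^2E$. Let $D:=\{|y|<2\delta_0,\ |z|>1/2\}$. For small $\delta_0$ and all $m\ge0$, the function $W$ differs on $D$ from its Taylor polynomial in $y$ of degree less than $m$ by at most $C_0(C_0|y|)^m$. The constant $C_0\ge1$ is independent of $\rho$ and $\delta_0$. Fix $\delta_0$ so that also $2\delta_0C_0^2\le1$ and $2\delta_0|\gamma|\le1$ for all $\rho$.

Put $r:=\max\{\delta,|y|\}$ and $u_k:=\Pi_ku$. On $D$ we have $C_0|y|\le r^{1/2}$. For $k\ge1$ write $u=u_{k-1}+\sum_{i<k-1}(u_i-u_{i+1})$. The product of $u_i-u_{i+1}$ with a polynomial in $y$ of degree less than $k-1-i$ is annihilated by $\Pi_k$. So, on each sphere in $D$ with $|y|$ and $z$ fixed,
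\begin{align}\label{eq_coupling}
r^{-k/2}\norm{\Pi_k(Wu)}_{L^2(S^2)}\le C_0\sum_{i<k}r^{-(i+1)/2}\norm{u_i}_{L^2(S^2)}.
\end{align}

Choose functions $\zeta_0,\dots,\zeta_L$ of $(|y|,z)$, supported in $D$, with values in $[0,1]$ and $|\nabla\zeta_k|\lesssim L$. We require that $\zeta_{k-1}=1$ on $\supp\zeta_k$ and that $\zeta_L=1$ on $\{|y|\le\delta_0,\ |z|\ge1\}$. Let
\[
X_k:=\norm{\zeta_kr^{-(k+1)/2}u_k}_2.
\]
For $1\le k\le L$ put $\omega:=\zeta_kr^{-k/2}$, $v:=\omega u_k$ and $Y:=\norm{v/|y|}_2$. Then $Y$ is finite by Hardy's inequality, and it dominates both $X_k$ and $\norm v_2$. Testing the equation with $\omega^2u_k$ gives
\[
\norm{\nabla v}_2^2+\gamma\int\frac{|v|^2}{|y|}=\norm{u_k\nabla\omega}_2^2-\operatorname{Re}\ip{\omega\Pi_k(Wu)}v.
\]
Since $v=\Pi_kv$, the left side is at least $(k(k+1)-1)Y^2\ge k^2Y^2$. On the right we use \eqref{eq_coupling} and
\[
|\nabla\omega|\le\frac{k\omega}{2|y|}+CL\,\zeta_{k-1}r^{-k/2}.
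\]
This gives
\[
k^2Y^2\le\tfrac12k^2Y^2+CL^2X_{k-1}^2+C_0Y\sum_{i<k}X_i.
\]
Therefore $X_k\le Y\le CL\max_{i<k}X_i$. As $X_0\le\delta^{-1/2}$, we get $X_L\le(CL)^L\delta^{-1/2}$. The claim follows because $r=\delta$ for $|y|\le\delta$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th_helium}]
Let $M$ be large. We approximate each $\psi_j$ within $O(2^Me^{-M})$ in $H^1$, using $O(M^4\log M)$ unshifted Gaussians in total. The computation \eqref{eq_sum} then proves the claim.

For $j\in\cJ_M$ write $B(j)=\{q,q'\}$ with $j_q\le j_{q'}$. By Lemma~\ref{lemma_count}(a), the third entry of $j$ is at least $j_{q'}$. Put
\[
r:=2^{j_q},\qquad r':=2^{j_{q'}},\qquad\nu:=\min\{j_{q'},0\}-j_q\in[-\log_2M,\,M].
\]
By Lemma~\ref{lemma_count}(b), each value of $\nu$ occurs for $O(M)$ indices $j$. Choose the coordinates \eqref{eq_jacobi} in which $y$ is a multiple of $\ell_q$.

\step{Step 1.} We show that $O(M^3)$ Gaussians suffice for any $j$. Let $A'x:=(y/r,z/r')$. Since $r\le r'$, the map $A'A_j^{-1}$ and its inverse are uniformly bounded. Thus $\psi_j=\dil_{A'}f$, where $f$ is $O(3)$-invariant and $(K',M)$-regular for a fixed $K'$. Take $b$ large enough for $K'$. Proposition~\ref{prop_lattice}(b), followed by averaging over $O(3)$, provides
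\[
G=P(|y|^2,|z|^2,y\cdot z)\,e^{-\pi a(|y|^2+|z|^2)},\qquad\deg P\lesssim M,\qquad\norm{f-G}_{H^1}\lesssim e^{-M}.
\]
Suppose that $P$ has degree less than $D_1,D_2,D_3$ in its three arguments. Replace each argument $s$ by $(e^{hs}-1)/h$ and let $h\to0$. This exhibits $G$, and hence $\dil_{A'}G$, as an $H^1$-limit of elements of $\Sigma_{D_1D_2D_3}$.

\step{Step 2.} We show that $O(M^3/\nu)$ Gaussians suffice if $\nu\ge8\log_2M$. Let $L:=\lceil16M/\nu\rceil$, so that $L\le M$ and $L\lesssim M/\nu$. With $\rho:=\min\{r',1\}/4$ we have
\[
U_j\subseteq\Omega:=\{|y|\le2r,\ |z|\ge\rho\},\qquad2r/\rho=8\cdot2^{-\nu}.
\]
Write $\chi_j=\eta(\ell_q/r)\,\widetilde\chi$, and let $T$ be the Taylor polynomial of $\widetilde\chi$ in $y$, at $y=0$, of degree less than $L$. By \eqref{eq_cutoff},
\[
|\widetilde\chi-T|\le(CMr/r')^L\le(CM2^{-\nu})^L\le1\quad\text{on }\Omega.
\]
The function $1_\Omega\,\eta(\ell_q/r)\,T\,(\psi-\Pi_L\psi)$ is annihilated by $\Pi_{2L}$. Hence Lemma~\ref{lemma_partial} and $CM\le2^{\nu/4}$ give
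\[
\norm{\Pi_{2L}f}_2=\norm{\Pi_{2L}\psi_j}_2\lesssim(CM2^{-\nu/2})^L\le2^{-\nu L/4}\le2^{-4M}.
\]
Interpolating with $\norm{\Pi_{2L}f}_{H^2}\le\norm f_{H^2}\lesssim M^2$, we get $\norm{\Pi_{2L}f}_{H^1}\lesssim e^{-M}$. Since $1-\Pi_{2L}$ is a contraction on $H^1$, we may replace $G$ by $(1-\Pi_{2L})G$ in Step~1. This function has the same form as $G$, and its polynomial has degree less than $2L$ in $y\cdot z$. So we can take $D_1D_2D_3\lesssim M^2L$.

Altogether, the number of Gaussians is at most a constant times
\[
M\log M\cdot M^3+\sum_{\nu=1}^MM\cdot\frac{M^3}\nu\lesssim M^4\log M.\qedhere
\]
\end{proof}

\subsection{The lower bound}
In the variables $s=|x_1|^2$ and $t=|x_2|^2$, unshifted Gaussians are exponentials. Near the nucleus, $\psi$ contains the product $\sqrt{st}$ of two cusps. We first measure the cost of one cusp.

\begin{lemma}\label{lemma_hankel}
For all large integers $J$, the integral operator $\mathcal K_J$ on $L^2[e^{-J},1]$ with kernel $\sqrt{s+s'}$ has at least $J^2$ eigenvalues below $-e^{-12J}$.
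\end{lemma}
\begin{proof}
Let $v$ be a real linear combination of the functions $\sin(\pi k\sigma/J)$, $1\le k\le J^2$, on $[-J,0]$. Extend it by zero and assume $\norm v_2=1$. Then $\norm{v'}_2\le\pi J$. Put
\[
f(s):=\frac d{ds}\big(s^{-1/4}v(\log s)\big),\qquad\text{so that}\qquad\norm f_2^2\lesssim J^2e^{3J/2}.
\]
Integrating by parts in both variables gives
\[
-4\ip{\mathcal K_Jf}f=\iint v(\sigma)v(\sigma')\Big(2\cosh\frac{\sigma-\sigma'}2\Big)^{-3/2}d\sigma\,d\sigma'.
\]
By the beta integral, the Fourier transform of $(2\cosh(\sigma/2))^{-3/2}$ is $|\Gamma(\frac34+2\pi i\xi)|^2/\Gamma(\frac32)$. By Stirling's formula this is $\gtrsim e^{-2\pi^2|\xi|}$. Jensen's inequality now yields
\[
-\ip{\mathcal K_Jf}f\gtrsim\int e^{-2\pi^2|\xi|}|\hat v(\xi)|^2d\xi\ge e^{-\pi\norm{v'}_2}\ge e^{-\pi^2J}.
\]
The map $v\mapsto f$ is injective and $\pi^2+3/2<12$, so the min-max principle concludes the proof.
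\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th_helium}]
We regard invariant functions as functions of $(s,t,u)=(|x_1|^2,|x_2|^2,x_1\cdot x_2)$. Lebesgue measure on $\R^6$ becomes $2\pi^2\,ds\,dt\,du$ on the cone $\{s,t>0,\ u^2<st\}$.

\step{Step 1.} We isolate the term $\sqrt{st}$. Following \cite{hhs}, write $\psi=e^F\Phi$ with
\[
F:=-\tfrac Z2(|x_1|+|x_2|)+\tfrac14|x_1-x_2|.
\]
Since $\Delta F$ equals the potential,
\[
\Delta\Phi+2\nabla F\cdot\nabla\Phi+(|\nabla F|^2+E)\Phi=0.
\]
The coefficients are bounded. So $\Phi\in C^{1,1/2}_{\rm loc}$ by elliptic regularity, and $\Phi(0)>0$ by Harnack's inequality. Invariance under $O(3)$ implies that $\nabla\Phi(0)=0$ and that $\nabla_{x_1}\Phi(0,x_2)$ is parallel to $x_2$. For $|u|\le s\le t\le1$ it follows that
\[
\Phi(x_1,x_2)=\Phi(0,x_2)+O(s^{3/4}+s/\sqrt t),\qquad|x_1-x_2|=\sqrt t+O(s/\sqrt t).
\]
With $\psi_0(t):=\psi(0,x_2)$, we obtain
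\begin{align*}
\psi(s,t,u)&=\psi_0(t)\big(1-\tfrac Z2\sqrt s\big)+O(s^{3/4}+s/\sqrt t),\\
\psi_0(t)&=\Phi(0)\big(1+(\tfrac14-\tfrac Z2)\sqrt t\big)+O(t^{3/4}).
\end{align*}
Define the mixed difference
\[
\mathcal Df(s,t,u):=f(4s,4t,u)-f(4s,t,u)-f(s,4t,u)+f(s,t,u).
\]
For $|u|\le s$ and $4s\le t\le1/4$ we conclude that
\begin{align}\label{eq_mixed}
\mathcal D\psi(s,t,u)=\gamma\sqrt{st}+O\big(\sqrt s\,t^{3/4}+s^{3/4}+s/\sqrt t\big),
\end{align}
where $\gamma:=\frac Z2(\frac Z2-\frac14)\Phi(0)>0$.

\step{Step 2.} We pass to an exponential sum in two variables. Let $g\in\Sigma_n$ and $\varepsilon:=\norm{\psi-g}_2$. For a large integer $J$ put $\tau:=e^{-100J}$ and $u_0:=\tau^3e^{-J}$. By Fubini's theorem there is $|u|<u_0$ such that
\[
\norm{(\psi-g)(\cdot,\cdot,u)}_{L^2(u_0\le s\le t\le1)}\lesssim\varepsilon u_0^{-1/2}.
\]
Let
\[
h(s,t):=\gamma^{-1}\tau^{-2}\,\mathcal Dg(\tau^3s,\tau t,u).
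\]
This is a linear combination of at most $4n$ functions $e^{-\alpha s-\alpha't}$. Apply \eqref{eq_mixed} at $(\tau^3s,\tau t,u)$ with $s,t\in[e^{-J},2]$. After division by $\tau^2$, its error is $O(\tau^{1/4}+\tau^{1/2}e^{J/2})=O(e^{-25J})$. Hence
\begin{align}\label{eq_h}
\norm{h-\sqrt{st}}_{L^2([e^{-J},2]^2)}\lesssim e^{-25J}+\varepsilon e^{CJ}.
\end{align}

\step{Step 3.} We compare ranks. The operator on $L^2([e^{-J},1]^2)$ with kernel $h(s+s',t+t')$ has rank at most $4n$. Its Hilbert--Schmidt distance to $\mathcal K_J\otimes\mathcal K_J$ is at most the left side of \eqref{eq_h}. By Lemma~\ref{lemma_hankel}, the operator $\mathcal K_J\otimes\mathcal K_J$ has at least $J^4$ eigenvalues above $e^{-24J}$. If $J^4>4n$, it follows that
\[
e^{-24J}\lesssim e^{-25J}+\varepsilon e^{CJ}.
\]
For $J$ at least some constant $J_0$, this forces $\varepsilon\gtrsim e^{-(C+24)J}$. We finish by taking $J=\max\{J_0,\lfloor(4n)^{1/4}\rfloor+1\}$.
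\end{proof}

\begin{rem}\rm
The lower bound places no restriction on the size of the coefficients, and its proof also covers complex matrices $Q$ with positive definite real part. Symmetrizing in $x_1,x_2$ at most doubles the number of terms, so Theorem~\ref{th_helium} holds for symmetrized Gaussians as well. The rank argument does not apply to shifted Gaussians.
\end{rem}

\end{document}
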